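\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\C}{{\bf C}}
\newcommand{\D}{{\bf D}}
\newcommand{\T}{{\bf T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\dd}{{\boldsymbol d}}
\newcommand{\II}{{\rm II}}
\newcommand{\contr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\title{Laurent series and higher differentials\\
of the period map for curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karpishpan's formula \cite{K} for the second differential of the period
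map is false as printed, for every curve of genus at least two. We
supply the missing terms and give a short proof of the corrected
formula, using Riemann--Roch and differentiation under the integral
sign. The same argument expresses the answer through the second
Kodaira--Spencer class and computes the differentials of all orders.
\end{abstract}

\bigskip

Let $\Phi:S\to\D$ be the period map of a family of complete curves with
central fibre $X$. Its first differential is the cup product with the
Kodaira--Spencer class. Its second differential is defined on the space
$T_0^{(2)}S$ of differential operators at $0$ of order $\leq2$ without
constant term. It has two components. One is the symmetric square of
$d_0\Phi$, so all new information lies in the other, the {\em linear part}
$$
\ell:T_0^{(2)}S\longrightarrow T_{\Phi(0)}\D
=\Hom^{(s)}(H^0(X,\Omega^1_X),H^1(X,\cO_X))\ .
$$

Choose a point $p\in X$ and a formal parameter $z$ there. A Laurent
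series $u$ in $z$ then has a class $[u]\in H^1(X,\cO_X)$. Let the formal
vector fields $\zeta,\xi\in\C((z))\partial_z$ represent the
Kodaira--Spencer classes of vector fields $Z,\Xi$ on $S$, and write a
holomorphic form on $X$ as $\omega=df$ near $p$. The main theorem of
Karpishpan's paper \cite[Theorem 6.4]{K} asserts that in a miniversal
family
\begin{equation}\label{printed}
\ell(Z\Xi)\,\omega=[\xi\contr\pounds_\zeta\omega]=[\xi\zeta f]\ .
\end{equation}

{\em This statement is false, and what we prove is a corrected form of
it.} For a counterexample, take the curve $y^2=x+x^5$ with $p=(0,0)$,
$z^2=x$, and $\zeta=\xi=z^{-1}\partial_z$. The forms $df=dx/2y$ and
$dh=x\,dx/2y$ have $f'=1+O(z^8)$ and $h'=z^2+O(z^{10})$. Hence
$$
\Res(\zeta\zeta f)\,dh=-1\ ,\qquad \Res(\zeta\zeta h)\,df=1\ .
$$
So the right side of (\ref{printed}) is not symmetric, whereas the left
side is symmetric by definition.

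The correction involves one operator. Modulo constants, every Laurent
series $u$ is uniquely the sum of a power series $Pu$ and the primitive
of a meromorphic form, regular on $X-p$, whose cohomology class has type
$(0,1)$. Our first result, Theorem \ref{main}, is
\begin{equation}\label{correct}
\ell(Z\Xi)\,\omega=[\,\xi\zeta f-\theta f-\xi P\zeta f-\zeta P\xi f\,]\ .
\end{equation}
Here $\theta$ is the derivative of $\xi$ along a lift of $Z$, which
\cite{K} takes to be zero. The formula holds under the hypotheses of
\cite{K}, and in fact for any family and any Kodaira--Spencer
representatives. Our second result, Theorem \ref{coho}, turns it into a
pairing on the space of second-order deformations of $X$, replacing
\cite[Theorem 7.4]{K}. Theorem \ref{higher} replaces
\cite[Theorem 8.2]{K} in all orders. The qualitative conclusion of
\cite{K}, that the differentials factor through the higher
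Kodaira--Spencer classes, survives.

The proof rests on one observation. A Kodaira--Spencer representative is
a difference $\zeta=Z^+-Z^-$ of two lifts of $Z$, one regular near $p$
and the other away from $p$. If $f$ is extended to a suitably normalized
family $F$, then $\zeta f=Z^+F-Z^-F$ is exactly the decomposition that
defines $P$. The Leibniz rule does the rest.

Correct expansions of the period matrix are known in other forms, and the
appearance of a term like $P$ is not new. The closest work is Wolpert's
\cite{W}. Following Schiffer, he varies the Green's function under the
regluing of a disc, and obtains a second-order formula that contains the
Abelian kernel. Liu, Zhao and Rao \cite{LZR,ZR} reach all orders with
Beltrami differentials and Green's operator. Hu and Norton \cite{HN} treat
plumbing families by solving a jump problem. Fiorenza and Manetti \cite{FM}
and Bandiera and Manetti \cite{BM} describe the period map of a
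K\"ahler manifold by $L_\infty$ morphisms, and our Theorem \ref{higher} is
a counterpart for curves of the split period map of \cite{BM}. The second
fundamental form was computed by Colombo, Pirola and Tortora \cite{CPT};
see also \cite{CFG}. We know of no earlier mention of the failure of
(\ref{printed}).

Our argument needs no integral kernels, estimates or homotopical algebra.
It also dispenses with the infinite-dimensional period domain and the
equivariance theorem on which \cite{K} is built. Its ingredients are not
ours. The kernel of $P$ is the isotropic subspace of Arbarello and De
Concini \cite{AD}, lifts with poles along a section are familiar from
Beilinson and Schechtman \cite{BS}, and the Gauss--Manin connection is
computed by Lie derivatives as in Katz and Oda \cite{KO}.

Section 1 fixes notation, and Section 2 proves (\ref{correct}). Section 3,
on which nothing else depends, shows that (\ref{printed}) fails on every
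curve and locates the error. Section 4 deals with Kodaira--Spencer
classes, and Section 5 with higher orders.

\section{Notation and preliminaries}

Let $\pi:\cX\to S$ be a smooth family of complete curves $X_t$ of genus
$g\geq2$ over a small polydisc, with $X=X_0$. It is assumed miniversal
only where we say so. Put $R=\Gamma(S,\cO_S)$. Fix a section $p$ and a
formal parameter $z$ along it, so that functions with poles along $p$
have expansions in $R((z))$. Series will be taken modulo constants:
$$
\cH=\C((z))/\C\ ,\qquad\cH_+=\C[[z]]/\C\ ,\qquad\cH_S=R((z))/R\ .
$$
The Lie algebras $\dd=\C((z))\partial_z$ and $\dd_S=R((z))\partial_z$ act
on $\cH$ and $\cH_S$. An element of $\dd_S$ acts on $\cH$ through its
value at $t=0$.

\medskip\noindent{\bf The period map.}
Identify all $H^1(X_t,\C)$ with $H=H^1(X,\C)=H^{1,0}\oplus H^{0,1}$, the
decomposition being that of $X$. The classes of holomorphic forms on $X_t$
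make up the graph of a map
$$
\tau(t)\in T:=\Hom^{(s)}(H^{1,0},H^{0,1})\ ,
$$
where $(s)$ means symmetric with respect to the cup product. It is
holomorphic in $t$, and $\tau(0)=0$. Thus $\tau$ is $\Phi$ written in the
chart $A\mapsto\exp(A)H^{1,0}$ of $\D$.

The abelian Lie algebra $T$ acts in this chart by translations. The
splitting $T^{(n)}_{\Phi(0)}\D=T\oplus S^2T\oplus\dots\oplus S^nT$, defined
in \cite{K} by this action, is therefore the grading of
constant-coefficient operators by degree. We write $\ell_k$ for the
components of $d_0^n\Phi$, and $\ell=\ell_1$. Testing on linear functions
gives
\begin{equation}\label{ell}
\ell(Z_1\cdots Z_n)=(Z_1\cdots Z_n\tau)(0)
\end{equation}
for vector fields $Z_i$ on $S$. For $n=1$ this is $d_0\Phi(Z_1)$.

\medskip\noindent{\bf Lifts.}
A vector field $Z$ on $S$ acts on $R((z))$ coefficientwise.

\begin{Def}
An {\em inner lift} of $Z$ is an operator $Z^+=Z+a\partial_z$ with
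$a\in R[[z]]$. An {\em outer lift} is a meromorphic vector field $Z^-$ on
$\cX$ that is regular off $p$ and projects to $Z$; it acts on $R((z))$ as
$Z+b\partial_z$, where $b=Z^-z$. A {\em representative} of $Z$ is a
difference $\zeta=Z^+-Z^-\in\dd_S$.
\end{Def}

Outer lifts exist. Indeed, the obstruction to a lift with a pole of order
$\leq m$ lies in $H^1(\cX,\Theta_{\cX/S}(mp))$. This group is zero for
$m>4g-4$, because $H^1$ vanishes on each fibre and $S$ is Stein.

The representatives of $Z$ are just the \v{C}ech cocycles of its
Kodaira--Spencer class, for the covering by $\cX-p$ and the formal
neighbourhood of $p$. The hypothesis of \cite{K} that ``$Z$ lifts to
$\zeta\in\dd$'' is the case of a representative with constant
coefficients. In a miniversal family every $\zeta\in\dd$ represents some
$Z$. (Reversing the sign convention for $\zeta$ replaces $Z,\Xi$ by
$-Z,-\Xi$ and does not affect $Z\Xi$.)

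\medskip\noindent{\bf The projection $P$.}
Let $\Omega$ consist of those $u\in\cH$ for which $du$ is the expansion of
a meromorphic form on $X$ regular off $p$. Let $c(u)\in H^1(X-p,\C)=H$ be
the class of that form, and put
$$
K=\ker c=\Gamma(X,\cO_X(*p))/\C\ ,\qquad W=c^{-1}(H^{0,1})\ .
$$

\begin{Lemma}\label{split}
$\cH=\cH_+\oplus W$.
\end{Lemma}

\begin{proof}
By Riemann--Roch, $h^0(\Omega^1_X(mp))=g+m-1$ for $m\geq1$. So $\Omega$
has elements with a pole of every positive order, and
$\cH=\cH_++\Omega$. Since $c$ maps $\Omega\cap\cH_+$ isomorphically onto
$H^{1,0}$, we have $\Omega=(\Omega\cap\cH_+)\oplus W$.
\end{proof}

Let $P$ and $N=1-P$ be the projections onto $\cH_+$ and $W$, and set
$$
[u]=c(Nu)\in H^{0,1}\qquad(u\in\cH)\ .
$$
This map has kernel $\cH_++K$. It gives the usual identification of
$H^1(X,\cO_X)=\cH/(\cH_++K)$ with $H^{0,1}$, the one used in \cite{K}.

\section{Computation of the second differential}

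Fix a holomorphic form $\omega=df$ on $X$, with $f\in\cH_+$. Let
$\omega_t$ be the holomorphic form on $X_t$ with class
$\omega+\tau(t)\omega$. It depends holomorphically on $t$, so near $p$ it
has a fibrewise primitive $F\in R[[z]]/R$, and $F|_0=f$.

\begin{Lemma}\label{GM}
Let $Z_1^-,\dots,Z_n^-$ be outer lifts, $n\geq1$, and let
$w=(Z_1^-\cdots Z_n^-F)|_0$. Then $w\in W$ and
$[w]=\ell(Z_1\cdots Z_n)\,\omega$.
\end{Lemma}

\begin{proof}
The local flow $\phi_s$ of an outer lift $Z^-$ on $\cX-p$ takes fibres to
fibres. Hence the Lie derivative $\pounds_{Z^-}$ acts on relative 1-forms
$\sigma$ on $\cX-p$. If $\sigma=dG$ near $p$, with $G$ meromorphic, then
$\pounds_{Z^-}\sigma=d(Z^-G)$ there. For a loop $\gamma$ in a punctured
fibre,
$$
\int_\gamma\pounds_{Z^-}\sigma
=\frac{d}{ds}\Big|_{s=0}\int_{\phi_s(\gamma)}\sigma\ ,
$$
so the periods of $\pounds_{Z^-}\sigma$ are the $Z$-derivatives of those
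of $\sigma$. Apply this $n$ times, starting from $\sigma=(\omega_t)$. We
get $w\in\Omega$ and
$$
c(w)=Z_1\cdots Z_n(\omega+\tau\omega)|_0
=(Z_1\cdots Z_n\tau)(0)\,\omega\in H^{0,1}\ .
$$
Now use (\ref{ell}).
\end{proof}

\begin{Thm}\label{main}
Let $\zeta=Z^+-Z^-$ and $\xi=\Xi^+-\Xi^-$ be any representatives of $Z$
and $\Xi$, and put $\theta=[Z^-,\xi]\in\dd_S$. Then
$d_0\Phi(Z)\,\omega=-[\zeta f]$, and
$$
\ell(Z\Xi)\,\omega=[\,\xi\zeta f-\theta f-\xi P\zeta f-\zeta P\xi f\,]\ .
$$
\end{Thm}

\begin{proof}
In $\zeta f=(Z^+F)|_0-(Z^-F)|_0$ the first term lies in $\cH_+$, and the
second lies in $W$ by Lemma \ref{GM}. Therefore
\begin{equation}\label{key}
(Z^+F)|_0=P\zeta f\ ,\qquad (Z^-F)|_0=P\zeta f-\zeta f\ ,
\end{equation}
and likewise for $\Xi$. With Lemma \ref{GM} this gives the first formula.
Next,
$$
Z^-\Xi^-=Z^-\Xi^+-Z^-\xi=Z^+\Xi^+-\zeta\,\Xi^+-\theta-\xi Z^-\ .
$$
Apply this to $F$ and set $t=0$. The operators $\zeta,\xi,\theta$ are
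$R$-linear, so (\ref{key}) yields
$$
(Z^-\Xi^-F)|_0=(Z^+\Xi^+F)|_0-\zeta P\xi f-\theta f
-\xi P\zeta f+\xi\zeta f\ .
$$
The left side has class $\ell(Z\Xi)\,\omega$ by Lemma \ref{GM}. The first
term on the right lies in $\cH_+$ and has class zero.
\end{proof}

\section{Comparison with the printed formula}

The residue form $\langle u,v\rangle=\Res u\,dv$ on $\cH$ is skew and
vanishes on $\cH_+$. For $\zeta=a\partial_z$,
\begin{equation}\label{sym}
\langle\zeta u,v\rangle=\Res au'v'\,dz=\langle\zeta v,u\rangle\ .
\end{equation}
We use the classical bilinear relation for forms of the second kind
\cite[III.3]{FK}: for $u,v\in\Omega$, the number $\langle u,v\rangle$ is a
fixed non-zero multiple of the cup product of $c(u)$ and $c(v)$. It shows
that $W$ is isotropic. It also shows that a map $df\mapsto[Af]$ belongs to
$T$ exactly when $\langle Af,h\rangle=\langle NAf,h\rangle$ is symmetric
in the holomorphic forms $df$ and $dh$.

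By (\ref{sym}) and the isotropy of $\cH_+$ and $W$,
$$
\langle\zeta P\xi f,h\rangle=\langle\zeta h,P\xi f\rangle
=\langle N\zeta h,\xi f\rangle\ .
$$
So Theorem \ref{main} says that the bilinear form attached to
$\ell(Z\Xi)$ is
\begin{equation}\label{form}
\langle\xi h,N\zeta f\rangle+\langle\xi f,N\zeta h\rangle
-\langle\theta f,h\rangle\ ,
\end{equation}
which is symmetric, as it must be.

\begin{Prop}\label{false}
Let the family be miniversal, with $X$, $p$ and $z$ arbitrary.

{\rm(a)} For some $\zeta\in\dd$ the map $df\mapsto[\zeta\zeta f]$ does not
belong to $T$. Hence (\ref{printed}) fails.

{\rm(b)} If $g\geq4$, there are $Z$ and $\Xi$ for which (\ref{printed})
fails for every choice of representatives, even after symmetrizing and
reducing modulo the image of $d_0\Phi$.
\end{Prop}

\begin{proof}
(a) For $\zeta=a\partial_z$, integration by parts gives
$$
\langle\zeta\zeta f,h\rangle=\Res ah'(af')'\,dz
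=\tfrac12\Res a^2(f''h'-f'h'')\,dz\ ,
$$
which is skew in $f$ and $h$. If $df$ and $dh$ are independent, their
Wronskian vanishes to some finite order $k$. The residues for
$a=1+z^{-k-1}$ and $a=1-z^{-k-1}$ then differ, so one of them is non-zero.

(b) Since $g(g+1)/2>3g-3$, there is a non-zero symmetric tensor
$q=\sum df_i\otimes dh_i$ of holomorphic forms with $\sum f_i'h_i'=0$. We
take the $dh_i$ independent, and regard $q$ as the functional sending
$df\mapsto[Af]$ to $\sum\langle Af_i,h_i\rangle$. It is unaffected by
symmetrization.

By (\ref{sym}), $q$ kills every map $df\mapsto[\upsilon f]$ with
$\upsilon\in\dd$, and hence the image of $d_0\Phi$. Differentiating
$\sum f_i'h_i'=0$ and using symmetry gives $\sum f_i''h_i'=0$. Thus
$\sum(af_i')'h_i'=0$ for all $a$, and $q$ also kills every map
$df\mapsto[\xi\zeta f]$.

On the other hand, (\ref{form}) gives
$$
q(\ell(Z\Xi))=2\sum\langle\xi h_i,N\zeta f_i\rangle\ .
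$$
Let $k$ be the least order of vanishing of the $f_i'$, and take
$\zeta=z^{-k-1}\partial_z$. Then $N\zeta f_i=c_ie$, where
$e=N(z^{-1})\neq0$ and the constants $c_i$ are not all zero. With
$h=\sum c_ih_i\neq0$ and $\xi=b\partial_z$ we obtain
$q(\ell(Z\Xi))=2\Res bh'e'\,dz$, which is non-zero for a suitable $b$.
\end{proof}

The non-vanishing of the second fundamental form
$\II=\ell\bmod{\rm im}\,d_0\Phi$, which underlies (b), is known from
\cite{CPT,CFG}. The form $-de$ is the form $\eta_p$ of \cite{CFG}.

\begin{Rk}
The terms containing $P$ are lost in \cite[Lemma 6.2]{K}. For an operator
$1+\alpha$ formally close to the identity, $(1+\alpha)\cH_+$ is the graph
of
$$
N\alpha(1+P\alpha)^{-1}=N\alpha-N\alpha P\alpha+\cdots\ :\ \cH_+\to W\ .
$$
That lemma keeps only $N\alpha$, which is accurate to first order only.
Theorems 6.6, 7.4 and 8.2(a) of \cite{K} repeat the expression
(\ref{printed}) and need the same correction.
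\end{Rk}

\section{Factorization through Kodaira--Spencer classes}

We use the enveloping-algebra model of the higher Kodaira--Spencer maps,
in the manner of Beilinson and Ginzburg \cite{BG}. It costs nothing to
define them in all orders at once.

Let $\dd_+=\C[[z]]\partial_z$ and $\dd_-=\Gamma(X,\Theta_X(*p))$. Let
$\cU$ be the enveloping algebra of $\dd$, and $\overline\cU{}^{(n)}$ the
span of the products of $k$ elements of $\dd$, for $1\leq k\leq n$.

\begin{Def}
$\T_X^{(n)}$ is the image of $\overline\cU{}^{(n)}$ in
$\cU/(\dd_-\cU+\cU\dd_+)$.
\end{Def}

We have $\dd_-\cap\dd_+=0$ and $\dd/(\dd_-+\dd_+)=H^1(X,\Theta_X)$. Apply
the Poincar\'e--Birkhoff--Witt theorem to a basis of $\dd$ with $\dd_-$
first and $\dd_+$ last. It gives
$\T_X^{(k)}/\T_X^{(k-1)}=S^kH^1(X,\Theta_X)$ and
$$
\T_X^{(2)}=\overline\cU{}^{(2)}/(\dd_-+\dd_++\dd_-\dd+\dd\,\dd_+)\ .
$$
Under $\overline\cU{}^{(2)}\cong\dd\oplus(\dd\otimes\dd)^{(s)}$ this is,
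up to sign conventions, the \v{C}ech presentation of the space of
second-order deformations in \cite[\S7]{K}.

Let $\cU_S$ be the enveloping algebra of $\dd_S$ over $R$. The pairs
$(Z^-,Z^+)$ of lifts of a common field form a Lie algebra, which acts on
$\cU_S$ by
\begin{equation}\label{nabla}
\nabla_Z\beta=Z^-\beta-\beta Z^+=[Z^-,\beta]-\beta\zeta\ .
\end{equation}
This expression is $R$-linear in the pair, and
$\nabla_Z(r\beta)=Z(r)\beta+r\nabla_Z\beta$ for $r\in R$. The pairs over
$Z=0$ form an ideal, so $\nabla$ induces a flat connection on the
coinvariants of that ideal. Differential operators on $S$ therefore act on
these coinvariants, which map to $\cU/(\dd_-\cU+\cU\dd_+)$ on setting
$t=0$.

\begin{Def}
$\kappa_n:T_0^{(n)}S\to\T_X^{(n)}$ sends an operator $D$ to $(D\cdot1)|_0$.
\end{Def}

By (\ref{nabla}), $\kappa_n$ induces $S^k\kappa_1$ on the graded pieces.
Hence it is bijective for a miniversal family. In the notation of Theorem
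\ref{main},
\begin{equation}\label{kappa}
\kappa_2(Z)=-\zeta\ ,\qquad\kappa_2(Z\Xi)=\xi\zeta-\theta\ .
\end{equation}
For $\theta=0$ the last expression is the representative given in
\cite[Lemma 7.1]{K}. We neither use nor reprove the comparison with the
sheaf-theoretic definitions of \cite{EV,R}.

\begin{Thm}\label{coho}
The rules
$$
\nu_2(\upsilon)\,\omega=[\upsilon f]\ ,\qquad
\nu_2(\xi\zeta)\,\omega=[\,\xi\zeta f-\xi P\zeta f-\zeta P\xi f\,]
\qquad(\upsilon,\xi,\zeta\in\dd)
$$
define a pairing
$\T_X^{(2)}\otimes H^0(X,\Omega^1_X)\to H^1(X,\cO_X)$. For every family,
$\ell=\nu_2\circ\kappa_2$ on $T_0^{(2)}S$.
\end{Thm}

\begin{proof}
The sum of the terms containing $P$ is symmetric in $\xi$ and $\zeta$. So
the rules respect $\xi\zeta-\zeta\xi=[\xi,\zeta]$ and define $\nu_2$ on
$\overline\cU{}^{(2)}$. Since $\dd_+\cH_+\subset\cH_+$ and
$\dd_-\Omega\subset K\subset W$, the map $\nu_2$ kills $\dd_+$ and $\dd_-$.

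Write the second rule as $[\xi N\zeta f-\zeta P\xi f]$. If $\zeta\in\dd_+$,
then $N\zeta f=0$ and $\zeta P\xi f\in\cH_+$. If $\xi\in\dd_-$, then
$P\xi f=0$ and $\xi N\zeta f\in K$. In both cases the class is zero, so
$\nu_2$ descends to $\T_X^{(2)}$. The last assertion is Theorem \ref{main}
combined with (\ref{kappa}).
\end{proof}

\begin{Cor}
$d_0^2\Phi$ factors through $\kappa_2$. For a miniversal family, $\II$
factors through $S^2H^1(X,\Theta_X)$.
\end{Cor}

\begin{proof}
The component $\ell_2$ is the symmetric square of
$d_0\Phi=\nu_2\circ\kappa_1$, so it factors through
$\T_X^{(2)}/\T_X^{(1)}=S^2H^1(X,\Theta_X)$. In the miniversal case
${\rm im}\,d_0\Phi=\nu_2(\T_X^{(1)})$, so $\II$ does too.
\end{proof}

\section{Differentials of arbitrary order}

Let $Z_1,\dots,Z_n$ have representatives $\zeta_i=Z_i^+-Z_i^-$. For a set
of indices $I=\{i_1<\dots<i_r\}$ write $Z_I=Z_{i_1}\cdots Z_{i_r}$, and
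similarly $Z_I^\pm$. Put
$$
\beta_I=\nabla_{Z_{i_1}}\cdots\nabla_{Z_{i_r}}1\in\cU_S\ ,\qquad
\beta_\emptyset=1\ .
$$
For $I\neq\emptyset$ the value of $\beta_I$ at $0$ represents
$\kappa_n(Z_I)$.

\begin{Thm}\label{higher}
{\rm(a)} With the sum taken over the ordered partitions of $\{1,\dots,n\}$
into any number $k$ of non-empty sets,
$$
\ell(Z_1\cdots Z_n)\,\omega=\sum_{(I_1,\dots,I_k)}(-1)^{k-1}
[\,\beta_{I_1}P\beta_{I_2}P\cdots P\beta_{I_k}f\,]\ .
$$

{\rm(b)} With the sum taken over the unordered partitions into exactly $k$
non-empty sets,
$$
\ell_k(Z_1\cdots Z_n)=\sum_{\{I_1,\dots,I_k\}}
\ell(Z_{I_1})\cdots\ell(Z_{I_k})\in S^kT\ .
$$

{\rm(c)} For a miniversal family, $d_0^n\Phi$ and all its components
factor through $\kappa_n$.
\end{Thm}

\begin{proof}
(a) By (\ref{nabla}), $Z_i^-\beta=(\nabla_{Z_i}\beta)+\beta Z_i^+$ as
operators on $\cH_S$. Induction on $|I|$ gives
$$
Z_I^-=\sum_{J\subset I}\beta_JZ^+_{I-J}\ .
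$$
Put $u_I=(Z_I^+F)|_0\in\cH_+$, so that $u_\emptyset=f$. For
$I\neq\emptyset$ we get
$$
(Z_I^-F)|_0=u_I+v_I\ ,\qquad
v_I=\sum_{\emptyset\neq J\subset I}\beta_Ju_{I-J}\ .
$$
By Lemma \ref{GM} the left side lies in $W$ and has class
$\ell(Z_I)\,\omega$. Hence $u_I=-Pv_I$ and $\ell(Z_I)\,\omega=[v_I]$. It
follows that
$$
v_I=\beta_If-\sum_{\emptyset\neq J\subsetneq I}\beta_JPv_{I-J}\ ,
$$
and iterating this recursion gives the formula.

(b) For a function $\psi$ near $0\in T$, the chain rule gives
$$
Z_1\cdots Z_n(\psi\circ\tau)=\sum_k\sum_{\{I_1,\dots,I_k\}}
\psi^{(k)}(\tau)(Z_{I_1}\tau,\dots,Z_{I_k}\tau)\ .
$$
Evaluate at $0$ and use (\ref{ell}).

(c) In this case $\kappa_n$ is bijective.
\end{proof}

If $[Z_i^-,\zeta_j]=0$ for $i<j$, then (\ref{nabla}) gives
$\beta_{\{1,\dots,n\}}=(-1)^n\zeta_n\cdots\zeta_1$. The term $k=1$ of (a)
is then the class of
$(-1)^n\zeta_n\contr\pounds_{\zeta_{n-1}}\cdots\pounds_{\zeta_1}\omega$.
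This is the expression in \cite[\S8]{K}, and the terms with $k\geq2$ are
the ones missing there.

\begin{thebibliography}{CFG}

\bibitem[AD]{AD} E. Arbarello and C. De Concini, Abelian varieties,
infinite-dimensional Lie algebras, and the heat equation,
{\em Proc. Sympos. Pure Math.} {\bf 53} (1991), 1--31.

\bibitem[BG]{BG} A. Beilinson and V. Ginzburg, Infinitesimal structure of
moduli spaces of $G$-bundles, {\em Int. Math. Res. Notices} (1992), no.~4,
63--74.

\bibitem[BM]{BM} R. Bandiera and M. Manetti, Algebraic models of local
period maps and Yukawa algebras, arXiv:1506.05753.

\bibitem[BS]{BS} A. Beilinson and V. Schechtman, Determinant bundles and
Virasoro algebras, {\em Comm. Math. Phys.} {\bf 118} (1988), 651--701.

\bibitem[CFG]{CFG} E. Colombo, P. Frediani and A. Ghigi, On totally
geodesic submanifolds in the Jacobian locus, {\em Internat. J. Math.}
{\bf 26} (2015), 1550005.

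\bibitem[CPT]{CPT} E. Colombo, G. P. Pirola and A. Tortora, Hodge-Gaussian
maps, arXiv:math/0005283.

\bibitem[EV]{EV} H. Esnault and E. Viehweg, Higher Kodaira-Spencer classes,
{\em Math. Ann.} {\bf 299} (1994), 491--527.

\bibitem[FK]{FK} H. Farkas and I. Kra, {\em Riemann Surfaces}, 2nd ed.,
Springer, 1992.

\bibitem[FM]{FM} D. Fiorenza and M. Manetti, $L_\infty$ algebras, Cartan
homotopies and period maps, arXiv:math/0605297.

\bibitem[HN]{HN} X. Hu and C. Norton, General variational formulas for
Abelian differentials, arXiv:1706.05366.

\bibitem[K]{K} Y. Karpishpan, Infinite-dimensional Lie algebras and the
period map for curves, arXiv:alg-geom/9406006.

\bibitem[KO]{KO} N. Katz and T. Oda, On the differentiation of De Rham
cohomology classes with respect to parameters, {\em J. Math. Kyoto Univ.}
{\bf 8} (1968), 199--213.

\bibitem[LZR]{LZR} K. Liu, Q. Zhao and S. Rao, New proofs of the Torelli
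theorems for Riemann surfaces, arXiv:1207.5697.

\bibitem[R]{R} Z. Ran, Derivatives of moduli, {\em Int. Math. Res. Notices}
(1993), no.~4, 93--106.

\bibitem[W]{W} S. Wolpert, Schiffer variations and Abelian differentials,
arXiv:1508.01100.

\bibitem[ZR]{ZR} Q. Zhao and S. Rao, Applications of the deformation
formula of holomorphic one-forms, {\em Pacific J. Math.} {\bf 266} (2013),
no.~1.

\end{thebibliography}

\end{document}
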